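\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\hyp}{\Delta^1_1}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\title{\bf On the Borel and Wadge hierarchies of\\ non ambiguous $\om$-context free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every hyperarithmetical set is the inverse image, under a recursive function, of an $\om$-language accepted by a non ambiguous B\"uchi pushdown automaton. The Borel ranks of non ambiguous $\om$-context free languages are exactly the non null recursive ordinals; only finite ranks were known to occur. The Wadge hierarchy of these languages has the same length as that of non ambiguous Turing machines. If two accepting runs per word are allowed, the Wadge degrees obtained are exactly those of the hyperarithmetical sets.
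\end{abstract}

\noindent{\small{\bf Keywords:} $\om$-context free languages; ambiguity; Borel hierarchy; Wadge hierarchy; hyperarithmetical sets.}

\section{Introduction}

The topological complexity of the $\om$-languages accepted by pushdown automata, the $\om$-context free languages ($\om$-CFL), depends heavily on non determinism. Deterministic $\om$-CFL are boolean combinations of $\bP2$-sets, and Duparc showed that their Wadge hierarchy has length $\om^{(\om^2)}$ \cite{Dup03}. For non deterministic automata, Finkel obtained more than $\varepsilon_\om$ Wadge degrees and a $\bS\om$-complete language \cite{Fin05}. He then proved that $\om$-CFL have the same Wadge degrees as effective analytic sets, that is, as $\om$-languages of non deterministic Turing machines \cite{Fin06}.

Between these two cases lie the {\it non ambiguous} automata, which have at most one accepting run on each word. By a theorem of Arnold their languages are Borel \cite{Arn83}, so one can ask how far they go in the Borel and Wadge hierarchies. Non ambiguous $\om$-CFL of every finite rank were constructed in \cite{Fin03}. Finkel and Simonnet pointed out that all the known examples of infinite rank are given by ambiguous automata, and asked how topological complexity and ambiguity are related \cite{FS03}; see also the survey \cite{FinS}. To our knowledge, no non ambiguous $\om$-CFL of infinite rank has been found since. For two other models the answer is known, and it is at opposite extremes. Non ambiguous Turing machines accept exactly the hyperarithmetical, or $\hyp$, sets \cite{Fin14}. Non ambiguous Petri nets accept only $\bD3$-sets, although arbitrary Petri nets reach all the Wadge degrees of effective analytic sets \cite{FSk21}.

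We prove that pushdown automata fall on the side of Turing machines.
\begin{enumerate}
\item The Borel ranks of non ambiguous $\om$-CFL are exactly the ordinals $\gamma$ with $1\le\gamma<\ck$, where $\ck$ is the first non recursive ordinal. For each of them there are $\bS\gamma$-complete and $\bP\gamma$-complete examples (Theorem \ref{ranks}).
\item The Wadge hierarchy of non ambiguous $\om$-CFL has the same length as the Wadge hierarchy of all $\hyp$-sets (Theorem \ref{length}).
\item For $2\le k\le\aleph_0$, the Wadge degrees of $\om$-CFL of ambiguity at most $k$ are exactly the Wadge degrees of $\hyp$-sets (Theorem \ref{two}).
\end{enumerate}

The constructions of \cite{Fin05,Fin06} simulate a stronger device on well formed inputs, and accept all the other inputs by guessing an error. They give no control on the number of runs on ill formed inputs. We use a different idea: {\it distinct runs of the automaton check each other}. It is classical that the correctness of a computation of a Turing machine splits into two halves, each of which can be tested with a stack \cite{Har67}. Our input is a list of alleged computations. A run which uses one of them tests one half, and a run which ignores it tests the other half. We arrange that two runs which have separated can never use the same item of the list. A single run may thus be deceived by the input, but two runs which both survive are correct from the time they separate. Hence a non ambiguous Turing machine is simulated by a non ambiguous pushdown automaton.

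Sections 2 and 3 contain the definitions and the known results that we use. In Section 4 we put $\hyp$-sets in a convenient form. The automaton is constructed in Section 5. In Section 6 we determine the Borel ranks and the length of the Wadge hierarchy. Section 7 deals with ambiguity two.

\section{$\om$-Context Free Languages and Ambiguity}

We use the usual notations of the theory of $\om$-languages \cite{Sta97}. Alphabets are finite and have at least two letters. The empty word is $\lambda$, the mirror image of $u$ is $u^R$, and $\sqsubseteq$ is the prefix relation. The letters of a word $x$ are $x(1),x(2),\ldots$, and $x[t]=x(1)\ldots x(t)$. For $A\subseteq X^\om$ we write $A^-=X^\om-A$ and $u^{-1}A=\{x\mid u.x\in A\}$. A word over $X\times\{0,1\}$ is identified with a pair of words of the same length. We write $2^\om$ for $\{0,1\}^\om$ and $\om^\om$ for the Baire space.

A run of a {\it B\"uchi pushdown automaton} (BPDA) is {\it accepting} if it reads the whole input and enters a final state infinitely often. The $\om$-CFL are the languages $L(\Aut)$ accepted by BPDA $\Aut$. A BPDA is {\it real time} if it has no $\lambda$-transition.

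\begin{Deff}[\cite{Fin03}]
Let $k$ be a positive integer or $\aleph_0$. A BPDA has ambiguity at most $k$ if it has at most $k$ accepting runs on each $\om$-word. It is non ambiguous if it has ambiguity at most $1$. An $\om$-CFL has one of these properties if some BPDA accepting it does.
\end{Deff}

A finite disjoint union of non ambiguous $\om$-CFL is non ambiguous. Every $\om$-regular language is accepted by a non ambiguous finite B\"uchi automaton \cite{Arn83b}. All our upper bounds come from the next theorem.

\begin{The}[Finkel \cite{Fin14}]\label{upper}
The $\om$-languages of non ambiguous B\"uchi Turing machines are exactly the $\hyp$-sets. If a B\"uchi Turing machine, and in particular a BPDA, has at most countably many accepting runs on each word, then its language is a $\hyp$-set.
\end{The}

\section{Borel and Wadge Hierarchies}

We refer to \cite{Kec95,Mos09} for the Borel classes $\bS\gamma$, $\bP\gamma$, $\bD\gamma$ and for the effective classes $\Pi^0_1$ and $\hyp$. The {\it rank} of a Borel set is the least $\gamma\geq1$ such that it belongs to $\bS\gamma\cup\bP\gamma$. It will be convenient to let $\bP0$ be the class of clopen sets. A function is {\it $\bS\gamma$-measurable} if inverse images of open sets are in $\bS\gamma$. A set $U\subseteq2^\om\times2^\om$ is {\it universal} for a class if it belongs to the class and every subset of $2^\om$ in the class is a section $U_c=\{z\mid(c,z)\in U\}$.

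A {\it Borel code} over $X$ is a well founded tree $S$ of finite sequences of integers, together with a clopen set $P_t\subseteq X^\om$ for each leaf $t$. We require that the root $\lambda$ is not a leaf and that each internal node $t$ has all the children $t.n$, $n\in\om$. For an internal node we put
$$P_t=X^\om-\bigcup_{n}P_{t.n}.$$
The coded set is $P_\lambda$. Let $\rho(t)=0$ for a leaf and $\rho(t)=\sup_n(\rho(t.n)+1)$ otherwise. Then $P_t\in\bP{\rho(t)}$. The {\it rank} of the code is $\rho(\lambda)$.

\begin{The}\label{eff}
\begin{enumerate}
\item[(a)] {\rm\cite{Mos09}} Every $\hyp$-set is Borel of rank $<\ck$. For $1\le\gamma<\ck$, some $\hyp$-set is universal for $\bS\gamma$.
\item[(b)] {\rm\cite{Mos09}} Every $\hyp$ element of $\om^\om$ is recursive in some $q\in\om^\om$ such that $\{q\}$ is a $\Pi^0_1$-set.
\item[(c)] {\rm(Louveau \cite{Lou80})} For $1\le\gamma<\ck$, every $\hyp$-set which belongs to $\bP\gamma$ has a $\hyp$ Borel code of rank at most $\gamma$.
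\end{enumerate}
\end{The}

We write $A\le_WB$ if $A=f^{-1}(B)$ for some continuous $f$. The relations $<_W$ and $\equiv_W$ are derived from $\le_W$ as usual, and the {\it Wadge degrees} are the classes of $\equiv_W$. A set $A$ is {\it self dual} if $A\equiv_WA^-$. Wadge \cite{Wad83} showed that there is a map $d_W$ from Borel sets onto an initial segment of the non null ordinals such that $d_W(A)<d_W(B)$ iff $A<_WB$, and $d_W(A)=d_W(B)$ iff $A\equiv_WB$ or $A\equiv_WB^-$. The {\it length of the Wadge hierarchy} of a class of Borel sets is the order type of its image under $d_W$.

A {\it conciliating set} is a set $C\subseteq\Sigma^{\le\om}$ of finite or infinite words. For a new letter $d$, let $C^d$ be the set of words of $(\Sigma\cup\{d\})^\om$ which belong to $C$ once all letters $d$ are removed. With two other new letters $+$ and $-$, let $\emptyset+C$ be the conciliating set $C\cup\Sigma^\star.\{+\}.(\Sigma\cup\{+,-\})^{\le\om}$.

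\begin{The}\label{wadge}
Let $A\subseteq X^\om$ be a Borel set.
\begin{enumerate}
\item[(a)] {\rm\cite{Wad83,Dup01}} If $A$ is self dual, then every $x\in X^\om$ has a prefix $u$ with $u^{-1}A<_WA$.
\item[(b)] {\rm(Duparc \cite{Dup01}, see \cite[Section 4]{Fin05})} If $A$ is non self dual, then $A\equiv_WC^d$ for some conciliating set $C$. If moreover $d_W(A)$ is infinite, then $(\emptyset+C)^d\equiv_WA$.
\item[(c)] {\rm\cite{Wag79}} If $d_W(A)$ is finite, then $A$ is Wadge equivalent to an $\om$-regular language.
\end{enumerate}
\end{The}

The second part of (b) is the case $1+\delta=\delta$ of Duparc's theorem on the degree of a sum. For $A,B\subseteq X^\om$ and a fixed letter $a\in X$, let $A\oplus B=a.A\cup(X-\{a\}).B$. This is a least upper bound of $A$ and $B$ for $\le_W$.

\begin{Lem}\label{selfdual}
For every self dual $\hyp$-set $B$ there is a non self dual $\hyp$-set $A$ such that $B\equiv_WA\oplus A^-$ and $d_W(B)=d_W(A)+1$.
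\end{Lem}

\proo By Theorem \ref{wadge}(a) and well foundedness, every $\om$-word has a prefix $u$ such that $u^{-1}B$ is non self dual. By compactness, finitely many such words $u$ suffice. Among the corresponding sets $u^{-1}B$, let $A$ be one for which $d_W$ is maximal. Each of these sets reduces to $A$ or to $A^-$, so $B\le_WA\oplus A^-$. Conversely $A\le_WB$ and $A^-\le_WB^-\equiv_WB$. Finally $A<_WB$, and $A\oplus A^-$ reduces to every Borel set strictly above $A$. \ep

\section{Witnesses for Hyperarithmetical Sets}

\subsection{Witness Functions}

It is classical that a $\hyp$-set is the one-to-one projection of a $\Pi^0_1$-set \cite{Mos09}. Versions of this fact with a bound on the Borel class go back to Kuratowski, and an effective one is in \cite{FL09}. We need the following form, which we prove.

\begin{Deff}
A witness function for $A\subseteq X^\om$ is a function $w:A\to\om^\om$ whose graph is a $\Pi^0_1$-subset of $X^\om\times\om^\om$. Let $B\subseteq A$ and let $\mathbf\Gamma$ be a Borel class. We say that $w$ is $\mathbf\Gamma$-tame on $B$ if, for every alphabet $Y$ and every closed set $K\subseteq Y^\om\times\om^\om$, the set
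$$\{(x,z)\in X^\om\times Y^\om\mid x\in B\mbox{ and }(z,w(x))\in K\}$$
belongs to $\mathbf\Gamma$.
\end{Deff}

\begin{Lem}\label{witness}
Let $2\le\gamma<\ck$, and let $B_0\in\bP\gamma$ and $B_1\in\bS\gamma$ be disjoint $\hyp$-subsets of $X^\om$. Then $B_0\cup B_1$ has a witness function which is $\bP\gamma$-tame on $B_0$ and $\bS\gamma$-tame on $B_1$. In particular, every $\hyp$-set has a witness function.
\end{Lem}

\proo We start with a remark which is immediate from the definition.
\begin{quote}
$(\ast)$ If $B\in\bP\beta$ and $w$ agrees on $B$ with a $\bS\beta$-measurable function on $X^\om$, then $w$ is $\bP\beta$-tame on $B$.
\end{quote}
Given a Borel code $S$ and $x\in X^\om$, define $v_x:S\to\om$ as follows. If $x\in P_t$, then $v_x(t)=0$. If $x\notin P_t$ and $t$ is a leaf, then $v_x(t)=1$. If $x\notin P_t$ and $t$ is internal, then $v_x(t)=n+1$ for the least $n$ such that $x\in P_{t.n}$. Each set $\{x\mid v_x(t)=k\}$ belongs to $\bP{\rho(t)}$. The function $v=v_x$ satisfies the following conditions.
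\begin{enumerate}
\item[(i)] At a leaf $t$: $v(t)=0$ if $x\in P_t$, and $v(t)=1$ otherwise.
\item[(ii)] At an internal node $t$: if $v(t)=0$, then $v(t.n)\ne0$ for all $n$; if $v(t)=n+1$, then $v(t.n)=0$ and $v(t.m)\neq0$ for all $m<n$.
\end{enumerate}
By induction on $\rho(t)$, any function $v$ which satisfies them at $t$ and at all extensions of $t$ has $v(t)=v_x(t)$.

By Theorem \ref{eff}, there are codes $S_0$ of $B_0$ and $S_1$ of $B_1^-$, of rank at most $\gamma$, both recursive in some $q$ such that $\{q\}$ is $\Pi^0_1$. We identify $\om^\om$ recursively with the set of functions from finite sequences of integers to $\om$.

For $x\in B_0$, use the code $S_0$, and let $w_0(x)$ be $v_x$, extended by $0$ outside $S_0$. The graph of $w_0$ is defined by (i), (ii), and the requirement that $v$ vanishes at the root and outside $S_0$. So it is $\Pi^0_1$ relative to $q$. The value at the root is constant, and $\rho(t)<\gamma$ for every other node $t$. By $(\ast)$, $w_0$ is $\bP\gamma$-tame on $B_0$.

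For $x\in B_1$, use the code $S_1$. Then $v_x(\lambda)=n+1$ for some $n$. Let $w_1(x)$ agree with $v_x$ at the root and at the nodes of $S_1$ whose first entry is at most $n$, and let it be $0$ elsewhere. The graph of $w_1$ is again $\Pi^0_1$ relative to $q$: one requires $v(\lambda)>0$, reads $n$ from $v(\lambda)$, imposes (i) and (ii) at the nodes just listed, and imposes the value $0$ elsewhere. Split $B_1$ into countably many pieces according to $n$ and to the values of $v_x$ at the children $t_0,\ldots,t_n$ of the root. Put $\beta=\max(1,\rho(t_0),\ldots,\rho(t_n))<\gamma$. The corresponding piece belongs to $\bP\beta$. On this piece each coordinate of $w_1(x)$ is constant or equal to some $v_x(t)$ with $\rho(t)<\beta$. By $(\ast)$, $w_1$ is $\bP\beta$-tame on the piece. Hence it is $\bS\gamma$-tame on $B_1$.

Finally, for $x\in B_i$, let $w(x)$ be the triple $(i,q,w_i(x))$, coded as an element of $\om^\om$. Its graph is $\Pi^0_1$: one says that the second component belongs to $\{q\}$, and uses this component as the oracle. On $B_i$, $w(x)$ is a continuous function of $w_i(x)$, so tameness is preserved. \ep

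\subsection{Coding Witnesses by Binary Words}

Fix a witness function $w$ for a set $A\subseteq X^\om$. Its graph is the set of infinite branches of a recursive tree $T$, made of pairs $(\xi,\sigma)$ where $\xi\in X^\star$ and $\sigma$ is a sequence of integers of the same length. We now spread the witnesses over time, so that only one sequence $\sigma$ is examined at each instant.

Let $\sigma_1,\sigma_2,\ldots$ be a recursive enumeration, without repetition, of the non empty finite sequences of integers, such that $\sigma_i\sqsubseteq\sigma_t$ implies $i\le t$. Then $|\sigma_t|\le t$. Define a continuous map $\chi:\om^\om\to2^\om$ and words $\eta_t\in\{0,1\}^t$ by
$$\chi(v)(i)=1\iff\sigma_i\sqsubseteq v,\qquad\qquad\eta_t(i)=1\iff\sigma_i\sqsubseteq\sigma_t.$$
If $\sigma_t\sqsubseteq v$, then $\chi(v)[t]=\eta_t$. Consider the recursive language over $X\times\{0,1\}$
$$W=\{(\xi,\eta_t)\mid t\ge1,\ \xi\in X^t,\ (\xi[\,|\sigma_t|\,],\sigma_t)\in T\}.$$

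\begin{Lem}\label{W}
Let $x\in X^\om$ and $y\in2^\om$.
\begin{enumerate}
\item[(a)] If $(x,y)$ has infinitely many prefixes in $W$, then $x\in A$ and $y=\chi(w(x))$.
\item[(b)] If $x\in A$ and $y=\chi(w(x))$, then $y(t)=1$ for infinitely many $t$, and for each such $t$ we have $(x,y)[t]=(x[t],\eta_t)\in W$.
\end{enumerate}
\end{Lem}

\proo (a) Let $I=\{t\mid(x,y)[t]\in W\}$. If $t<t'$ are in $I$, then $\eta_{t'}(t)=y(t)=\eta_t(t)=1$, so $\sigma_t$ is a proper prefix of $\sigma_{t'}$. Thus the $\sigma_t$, $t\in I$, are prefixes of a single $v\in\om^\om$. The pair $(x,v)$ is a branch of $T$, so $x\in A$ and $v=w(x)$. Moreover $y[t]=\eta_t=\chi(v)[t]$ for all $t\in I$.

(b) Here $y(t)=1$ means that $\sigma_t\sqsubseteq w(x)$, and the claim follows from the definition of $W$. \ep

\section{A Non Ambiguous Pushdown Automaton}

Throughout this section $A$, $w$ and $W$ are as in Section 4.2.

\subsection{Blocks}

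Let $M$ be a deterministic Turing machine with one semi-infinite tape, computing a partial function $m:\Theta^\star\to\Theta^\star$. Let $\Box$ be the blank symbol, and let $\Lambda$ consist of the tape symbols and the states. A configuration is written as a word over $\Lambda$, with the state placed before the scanned cell. On input $s$ the machine starts in the configuration $\iota.s$. It reaches its halting state $\tau$ iff $m(s)$ is defined, and it then stops in a configuration of $\tau.m(s).\Box^\star$. We write $u\vdash v$ if $v$ is obtained from the configuration $u.\Box$ by one move, so that $|v|=|u|+1$. The pairs $(u.\Box,v)$ with $u\vdash v$ form a regular language over $\Lambda\times\Lambda$.

\begin{Deff}
An $M$-block is a word
$$b=\langle\,u_0^R\,\#\,v_0\ \$\ u_1^R\,\#\,v_1\ \$\ \cdots\ \$\ u_k^R\,\#\,v_k\,\rangle,$$
where $\langle,\rangle,\#,\$$ are new letters, $u_i,v_i\in\Lambda^+$, no $v_i$ with $i<k$ begins with $\tau$, and
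$$u_0=\iota.e(b),\qquad v_k\in\tau.o(b).\Box^\star$$
for some words $e(b),o(b)\in\Theta^\star$, the entry and the output of $b$. The block is symmetric if $u_i=v_i$ for all $i\le k$. It is linked if $v_i\vdash u_{i+1}$ for all $i<k$.
\end{Deff}

The $M$-blocks form a prefix-free regular language. A block is both symmetric and linked exactly when it lists a halting computation. This gives the following lemma.

\begin{Lem}\label{block}
If $b$ is symmetric and linked, then $m(e(b))$ is defined and equal to $o(b)$. For each $s$ in the domain of $m$ there is exactly one symmetric and linked block with entry $s$. We call it the transcript of $M$ on $s$.
\end{Lem}

A pushdown automaton can read a block with either of the following routines. The form of the block is checked by the finite control.

\medskip\noindent{\sc Sym}. For each $i$, push a marker, push $u_i^R$, compare it with $v_i$ while popping it, and remove the marker. The routine succeeds iff the block is symmetric. It then leaves the stack as it found it.

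\medskip\noindent{\sc Link}. Assume that the stack contains a word $s\in\Theta^\star$, with its last letter on top. Pop it while reading $u_0^R$, and check that $e(b)=s$. For each $i<k$, push $v_i$, and pop it while reading $u_{i+1}^R$. This presents the pair $(v_i.\Box,u_{i+1})$ from right to left, so the finite control can check that $v_i\vdash u_{i+1}$. The word $v_k$ is recognized by its first letter $\tau$; while reading it, push $o(b)$. The routine succeeds iff the block is linked and $e(b)=s$. The stack then contains $o(b)$.

\medskip Both routines are deterministic and real time, and they notice a failure by the end of the block.

\subsection{The Automaton}

Let $\Theta=X\times\{0,1\}$, and let $M$ compute the identity function with domain $W$. By Lemma \ref{block},
\begin{equation}\label{good}
\mbox{if an $M$-block $b$ is symmetric and linked, then } o(b)=e(b)\in W.
\end{equation}
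A {\it round} is a word $a.b$, where $a\in X$ and $b$ is an $M$-block. Let $\Rd$ be the set of rounds and $Y$ its alphabet.

The real time BPDA $\Aut$ reads words $z=a_1b_1a_2b_2\ldots$ of $\Rd^\om$. After $t$ rounds its stack contains a word $s_t\in\Theta^\star$, called the {\it label} of the run, with $s_0=\lambda$. When it reads $a_t$, it chooses a bit $y(t)$ and pushes $(a_t,y(t))$. The stack then contains
$$\bar s_t=s_{t-1}.(a_t,y(t)).$$
\begin{itemize}
\item If $y(t)=0$, the run is {\it passive} and applies {\sc Sym}. It survives iff $b_t$ is symmetric, and then $s_t=\bar s_t$.
\item If $y(t)=1$, the run is {\it active} and applies {\sc Link}. It survives iff $b_t$ is linked and $e(b_t)=\bar s_t$, and then $s_t=o(b_t)$.
\end{itemize}
A final state is entered exactly at the end of each active round.

Call a finite or infinite binary word $y$ {\it legal} for a sequence of $|y|$ rounds if the run making the choices $y$ survives all of them. These choices are the only source of non determinism. Hence $L(\Aut)\subseteq\Rd^\om$, and the accepting runs on $z\in\Rd^\om$ correspond bijectively to the legal words $y\in2^\om$ with infinitely many letters $1$. The next lemma is the heart of the paper.

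\begin{Lem}\label{key}
Let $y\neq y'$ be legal for the same finite or infinite sequence of rounds $a_tb_t$, and let $n$ be the first position where they differ. Then all the blocks $b_t$ with $t\ge n$ are symmetric.
\end{Lem}

\proo We use primes for the run making the choices $y'$. The two runs have the same label $s$ after $n-1$ rounds. We show by induction on $t\geq n$ that $b_t$ is symmetric, that $s_t=\bar s_t$, and that $s'_t=\bar s'_t$.

By the induction hypothesis, $\bar s_t$ begins with $s.(a_n,y(n))$ and $\bar s'_t$ begins with $s.(a_n,y'(n))$. These two words are therefore different, and they cannot both be equal to $e(b_t)$. So at least one of the runs is passive in round $t$, and $b_t$ is symmetric. If the other run is active, then $b_t$ is also linked, and $o(b_t)=e(b_t)$ by (\ref{good}). In all cases $s_t=\bar s_t$ and $s'_t=\bar s'_t$. \ep

\begin{Lem}\label{faithful}
Let $z=a_1b_1a_2b_2\ldots\in\Rd^\om$ and $n\ge0$, and assume that $b_t$ is symmetric for all $t>n$. Let $y_0$ be legal for the first $n$ rounds, with label $s_n=(\xi,\eta)$, and put $x=\xi.a_{n+1}a_{n+2}\ldots$ Then, for $y_1\in2^\om$, the choices $y_0.y_1$ give an accepting run on $z$ iff
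$$y_0.y_1\mbox{ is legal for }z,\qquad x\in A,\qquad\mbox{and}\qquad\chi(w(x))=\eta.y_1.$$
\end{Lem}

\proo Suppose that the run is accepting. If it is active in a round $t>n$, then $b_t$ is symmetric and linked, so $s_t=\bar s_t\in W$ by (\ref{good}). If it is passive, then $s_t=\bar s_t$ as well. Thus the labels $s_t$, $t\ge n$, are successive prefixes of $(x,\eta.y_1)$, and infinitely many of them are in $W$. We conclude by Lemma \ref{W}(a). The converse holds because $\chi(w(x))$ has infinitely many letters $1$. \ep

\begin{Pro}\label{nonamb}
The automaton $\Aut$ is non ambiguous.
\end{Pro}

\proo Suppose that $y_0.y_1$ and $y_0.y_1'$ give accepting runs on the same word, and that $y_1$ and $y_1'$ have different first letters. By Lemma \ref{key}, Lemma \ref{faithful} applies with $n=|y_0|$. It gives $\eta.y_1=\chi(w(x))=\eta.y'_1$, a contradiction. \ep

We now reduce $A$ to $L(\Aut)$. For $\xi\in X^t$, $t\geq 1$, define the round $r(\xi)=\xi(t).b$ as follows. If $(\xi,\eta_t)\in W$, then $b$ is the transcript of $M$ on $(\xi,\eta_t)$. Otherwise $b=\langle\iota\#\iota\,\$\,\tau\#\tau\rangle$. In both cases $b$ is symmetric. The function $r$ is recursive, and so is the function $h:X^\om\to Y^\om$ given by
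$$h(x)=r(x[1]).r(x[2]).r(x[3])\ldots$$

\begin{Lem}\label{red}
$A=h^{-1}(L(\Aut))$.
\end{Lem}

\proo If $h(x)\in L(\Aut)$, then $x\in A$ by Lemma \ref{faithful} with $n=0$. Conversely, let $x\in A$ and $y=\chi(w(x))$. By induction on $t$, the run making the choices $y$ survives round $t$ with label $(x,y)[t]$. This is clear if $y(t)=0$, since the block is symmetric. If $y(t)=1$, the block is the transcript of $M$ on $(x,y)[t]$, by Lemma \ref{W}(b). As $y$ has infinitely many letters $1$, the run is accepting. \ep

The class $\hyp$ is closed under recursive inverse images. So Theorem \ref{upper}, Lemma \ref{witness}, Proposition \ref{nonamb} and Lemma \ref{red} give the following characterization.

\begin{The}\label{char}
A set $A\subseteq X^\om$ is hyperarithmetical if and only if it is the inverse image, under a recursive function, of the language of a non ambiguous real time BPDA.
\end{The}

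\section{Borel Ranks and Length of the Wadge Hierarchy}

\subsection{An Upper Bound}

To get exact ranks and degrees we must bound the complexity of $L(\Aut)$ on all inputs. An arbitrary input can kill some runs and spare others, and this is the reason for the notion of tameness. It can also corrupt the label of a run, but only by killing all the other runs.

We shall use the following remark. Suppose that $Y^\om$ is partitioned into countably many $\bD3$-sets and that $\gamma\ge3$. A set whose trace on each piece is $\bS\gamma$ in that piece is a $\bS\gamma$-set. By complementation, the same holds for $\bP\gamma$. Call a function {\it piecewise continuous} if it is continuous on each piece of such a partition. If $f$ is piecewise continuous and $g$ is $\bS3$-measurable, the remark shows that $g\circ f$ is $\bS3$-measurable.

\begin{Pro}\label{bound}
Let $3\le\gamma<\ck$, and let $B_0\in\bP\gamma$ and $B_1\in\bS\gamma$ be disjoint $\hyp$-subsets of $X^\om$. There are a language $L\subseteq Y^\om$, accepted by a non ambiguous real time BPDA, and a piecewise continuous function $f:Y^\om\to X^\om$, such that $B_0\cup B_1\le_WL$ and $L=L_0\cup L_1\cup L_2$, where
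$$L_0\in\bP\gamma,\quad f(L_0)\subseteq B_0,\qquad L_1\in\bS\gamma,\quad f(L_1)\subseteq B_1,\qquad L_2\in\bP2.$$
\end{Pro}

\proo Let $A=B_0\cup B_1$, let $w$ be given by Lemma \ref{witness}, and let $L=L(\Aut)$. Then $A\le_WL$ by Lemma \ref{red}. We partition $Y^\om$ into the following pieces:
\begin{itemize}
\item the complement of $\Rd^\om$;
\item the set $Z_\infty$ of words of $\Rd^\om$ having infinitely many non symmetric blocks;
\item for each $p\in\Rd^\star$ which is empty or ends with a non symmetric block, the set $Z_p$ of words of $p.\Rd^\om$ in which all the blocks after $p$ are symmetric.
\end{itemize}
Since $\Rd$ is prefix-free, the first piece is in $\bS2$ and the other ones are in $\bP2$. The first piece does not meet $L$.

Put $L_2=L\cap Z_\infty$. A run which survives a non symmetric block is active in that round. So every infinite run on a word $z\in Z_\infty$ is accepting. By K\"onig's Lemma, $z\in L$ iff for every $t$ there is a legal word for the first $t$ rounds of $z$. Hence $L_2$ is closed in $Z_\infty$, and $L_2\in\bP2$.

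Consider now a piece $Z_p$, where $p$ has $n$ rounds. By Lemma \ref{key}, at most one word is legal for $p$. If there is none, then $L\cap Z_p=\emptyset$. Otherwise let $y_0$ be this word and $(\xi,\eta)$ the label it produces. For $z=a_1b_1a_2b_2\ldots\in Z_p$ put $f(z)=\xi.a_{n+1}a_{n+2}\ldots$ This is continuous on $Z_p$. The set
$$\{(z,v)\in Z_p\times\om^\om\mid\chi(v)=\eta.y_1\mbox{ for some $y_1$ such that $y_0.y_1$ is legal for }z\}$$
is closed in $Z_p\times\om^\om$, because $\chi$ is continuous and legality is checked round by round. It is therefore the trace of a closed set $K\subseteq Y^\om\times\om^\om$. By Lemma \ref{faithful}, $L\cap Z_p=L_{0,p}\cup L_{1,p}$, where
$$L_{i,p}=\{z\in Z_p\mid f(z)\in B_i\mbox{ and }(z,w(f(z)))\in K\}.$$
By tameness and the continuity of $z\mapsto(f(z),z)$, the set $L_{0,p}$ is $\bP\gamma$ in $Z_p$, and $L_{1,p}$ is $\bS\gamma$ in $Z_p$.

Let $f$ be constant on the pieces where it is not yet defined, and put $L_i=\bigcup_pL_{i,p}$ for $i=0,1$. The remark above gives $L_0\in\bP\gamma$ and $L_1\in\bS\gamma$. \ep

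\subsection{Borel Ranks}

\begin{The}\label{ranks}
For every ordinal $\gamma$ with $1\le\gamma<\ck$, there exist a $\bS\gamma$-complete and a $\bP\gamma$-complete language accepted by non ambiguous real time BPDA. The Borel ranks of non ambiguous $\om$-CFL are exactly the non null recursive ordinals.
\end{The}

\proo For $\gamma\le2$ there are $\om$-regular examples. Let $\gamma\geq3$. By Theorem \ref{eff}(a) there is a $\bS\gamma$-complete $\hyp$-set $V$. Apply Proposition \ref{bound} with $B_0=\emptyset$ and $B_1=V$. Then $L_0=\emptyset$, so $L\in\bS\gamma$, and $V\le_WL$. In the same way, $B_0=V^-$ and $B_1=\emptyset$ give a $\bP\gamma$-complete language. No other rank occurs, by Theorems \ref{upper} and \ref{eff}(a). \ep

\subsection{Length of the Wadge Hierarchy}

We now look for a strictly increasing operation on Wadge degrees whose values absorb the loss of precision in Proposition \ref{bound}. The following one is a variant of the expansions and separated unions of Wadge \cite{Wad83}. Since all the spaces $X^\om$ are recursively homeomorphic, we may work with subsets of $2^\om$. Fix $\gamma$ with $\om\le\gamma<\ck$.

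\begin{Deff}
Let $A\subseteq2^\om$ be Borel of rank $<\gamma$. A set $Q\subseteq X^\om$ belongs to the class $[A]_\gamma$ if there is a $\bS3$-measurable function $g:X^\om\to2^\om$ such that, with $E=g^{-1}(A)$,
$$Q\cap E\in\bS\gamma\qquad\mbox{and}\qquad Q-E\in\bP\gamma.$$
\end{Deff}

The inverse image of a $\bS\alpha$-set under $g$ is in $\bS{2+\alpha}$, and $\alpha<\gamma$ implies $2+\alpha<\gamma$. So the set $E$ above is always in $\bD\gamma$. The following properties are then immediate.
\begin{enumerate}
\item[(P1)] The class $[A]_\gamma$ is closed under continuous inverse images.
\item[(P2)] If $A\le_WB$, then $[A]_\gamma\subseteq[B]_\gamma$.
\item[(P3)] If $Q\in[A]_\gamma$, then $Q^-\in[A^-]_\gamma$.
\end{enumerate}

\begin{Pro}\label{sharp}
Let $A\subseteq2^\om$ be a non self dual $\hyp$-set of rank $<\gamma$. There is a non ambiguous $\om$-CFL $L_A$, which is non self dual, such that $[A]_\gamma=\{Q\mid Q\le_WL_A\}$.
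\end{Pro}

\proo We first build a $\hyp$-set which is universal for $[A]_\gamma$. Let $U$ and $V$ be $\hyp$-sets which are universal for $\bS3$ and for $\bS\gamma$ respectively. Through a recursive homeomorphism, view each $c\in2^\om$ as a family of elements of $2^\om$, denoted $c_\ast$ and $c_{i,j}$ for $i\ge1$ and $j\in\{0,1\}$. Let $D$ be the set of pairs $(c,z)$ such that, for each $i$, there is exactly one $j$ with $(c_{i,j},z)\in U$. For $(c,z)\in D$, let $G(c,z)(i)$ be this $j$. The set $D$ is $\hyp$ and of finite rank, and $G:D\to2^\om$ has a $\hyp$ graph. Hence the disjoint sets
\begin{align*}
B_1&=\{(c,z)\in D\mid G(c,z)\in A\mbox{ and }(c_\ast,z)\in V\},\\
B_0&=\{(c,z)\in D\mid G(c,z)\notin A\mbox{ and }(c_\ast,z)\notin V\}
\end{align*}
are $\hyp$. Put $A^\sharp=B_0\cup B_1$.

\medskip\noindent{\bf First step.} {\it There is a $\bS3$-measurable function $g$, defined on the whole of $2^\om\times2^\om$, such that $g^{-1}(A)\cap D=G^{-1}(A)$.}

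By Theorem \ref{wadge}(b), there are a conciliating set $C$ and continuous reductions $\varphi$ of $A$ to $C^d$ and $\psi$ of $C^d$ to $A$. Write $U=\bigcup_kU^k$ with $U^k\in\bP2$. Let $J(c,z)$ be the set of triples $(i,j,k)$ such that $(c_{i,j},z)\in U^k$. Once an enumeration of all triples is fixed, $J$ is a $\bS3$-measurable function into $2^\om$.

Given any set $H$ of triples, let $j_i$ be the second component of the first triple of $H$ whose first component is $i$, if there is one. Let $G_n$ be the longest word $j_1\ldots j_l$ which is found by inspecting the first $n$ triples of the enumeration. Let $\pi_n$ be the longest word of length at most $n$ which is a prefix of $\varphi(x)$ for all $x$ extending $G_n$. Then $\pi_0=\lambda$ and $\pi_{n}=\pi_{n-1}.\delta_n$ for some finite words $\delta_n$. Put $\theta(H)=\delta_1.d.\delta_2.d\ldots$ The function $\theta$ is total and continuous. If $(c,z)\in D$, then $\theta(J(c,z))$ is obtained from $\varphi(G(c,z))$ by inserting letters $d$, so it belongs to $C^d$ iff $G(c,z)\in A$. Thus $g=\psi\circ\theta\circ J$ is as required.

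\medskip\noindent{\bf Second step.} {\it The set $A^\sharp$ is universal for $[A]_\gamma$.}

Let $E=g^{-1}(A)$ and $V'=\{(c,z)\mid(c_\ast,z)\in V\}$. Since $D$ and $E$ are in $\bD\gamma$, we have
$$A^\sharp\cap E=B_1=D\cap E\cap V'\in\bS\gamma,\qquad A^\sharp-E=B_0=D-(E\cup V')\in\bP\gamma.$$
So $A^\sharp\in[A]_\gamma$. Now let $Q\subseteq2^\om$ belong to $[A]_\gamma$ by virtue of a function $g'$, and let $E'=g'^{-1}(A)$. The set $Q'=(Q\cap E')\cup(Q\cup E')^-$ is in $\bS\gamma$. Choose $c$ such that $V_{c_\ast}=Q'$ and $U_{c_{i,j}}=\{z\mid g'(z)(i)=j\}$ for all $i,j$. For every $z$ we have $(c,z)\in D$ and $G(c,z)=g'(z)$. So $(c,z)\in A^\sharp$ iff $z$ belongs to both or to neither of $E'$ and $Q'$, that is, iff $z\in Q$.

It follows from this and (P1) that $[A]_\gamma=\{Q\mid Q\le_WA^\sharp\}$. Moreover $A^\sharp$ is non self dual. Otherwise $\{z\mid(z,z)\notin A^\sharp\}$ would belong to $[A]_\gamma$, whereas it differs from every section of $A^\sharp$.

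\medskip\noindent{\bf Third step.} Apply Proposition \ref{bound} to $B_0$ and $B_1$, and let $L_A=L$. Then $A^\sharp\le_WL$. The function $g\circ f$ is $\bS3$-measurable. The set $E''=(g\circ f)^{-1}(A)=f^{-1}(E)$ contains $L_1$ and does not meet $L_0$. Therefore
$$L\cap E''=L_1\cup(L_2\cap E'')\in\bS\gamma,\qquad L-E''=L_0\cup(L_2-E'')\in\bP\gamma.$$
So $L\in[A]_\gamma$, and $L\equiv_WA^\sharp$. \ep

\begin{The}\label{length}
The Wadge hierarchy of non ambiguous $\om$-CFL has the same length as the Wadge hierarchy of $\hyp$-sets, that is, of $\om$-languages of non ambiguous B\"uchi Turing machines.
\end{The}

\proo Let $\mu$ and $\nu$ be these two lengths, in this order. Theorem \ref{upper} gives $\mu\le\nu$.

Let $\om\le\gamma<\ck$, and let $A<_WB$ be non self dual $\hyp$-sets of rank $<\gamma$. Both $A$ and $A^-$ reduce to $B$. By (P2) and (P3), both $L_A$ and $L_A^-$ belong to $[B]_\gamma$, so they reduce to $L_B$. Since $L_A$ is non self dual, $L_B$ cannot reduce to $L_A$. Hence $L_A<_WL_B$. This proves that $\mu\ge\nu_\gamma$, where $\nu_\gamma$ is the length of the Wadge hierarchy of non self dual $\hyp$-sets of rank $<\gamma$.

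Let $\nu'$ be the length of the Wadge hierarchy of all non self dual $\hyp$-sets. The sets of rank $<\gamma$ form an initial segment of this hierarchy. By Theorem \ref{eff}(a), these segments are proper and exhaust it. So $\nu'$ is a limit ordinal, and $\nu'=\sup_\gamma\nu_\gamma\le\mu$. By Lemma \ref{selfdual}, the hierarchy of all $\hyp$-sets is obtained by inserting at most one element immediately after each non self dual one. Thus $\nu\le2\cdot\nu'=\nu'\le\mu$. \ep

In particular this length is greater than $(\ck)^\om$, which Selivanov found to be the length of the Wadge hierarchy of deterministic Turing machines \cite{Sel03}.

\section{Wadge Degrees of $\om$-Context Free Languages of Ambiguity Two}

With a second accepting run we can make all the ill formed inputs trivial. As in \cite{Fin05,Fin06}, we shall accept the codes of the words of $A$ together with all the words which are not codes. We insert before each round a certificate that it is the intended one. Half of each certificate can be tested by every run of $\Aut$, so only the other half costs an additional run.

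Let $A\subseteq X^\om$ be a $\hyp$-set, and let $\Aut$, $\Rd$, $Y$, $r$ and $h$ be as in Section 5. Let $\ast$ be a new letter, and let $N$ be a Turing machine computing the function
$$\xi\mapsto\xi.{\ast}.r(\xi)^R,\qquad\xi\in X^+.$$
We write the $N$-blocks with their own separators and with fresh copies of all letters, so that their alphabet is disjoint from $Y$. Let $\mathcal C$ be the set of $N$-blocks, and let $c(\xi)$ be the transcript of $N$ on $\xi$. Define
$$\hat h(x)=c(x[1]).r(x[1]).c(x[2]).r(x[2])\ldots$$
The function $\hat h$ is continuous and injective, so it is a homeomorphism from $X^\om$ onto a closed set.

\begin{Lem}\label{hat}
The language $\hat A=\hat h(A)\cup\hat h(X^\om)^-$ is the union of a non ambiguous $\om$-CFL and of a language accepted by a deterministic BPDA.
\end{Lem}

\proo The set $F=(\mathcal C.\Rd)^\om$ is accepted by a deterministic finite B\"uchi automaton. We write its elements as $z=c_1r_1c_2r_2\ldots$ Let $H_1$ be the set of $z\in F$ in which every $c_t$ is symmetric. Let $H_2$ be the set of $z\in F$ in which every $c_t$ is linked, and for which there are words $\xi_0=\lambda,\xi_1,\xi_2,\ldots$ with
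$$e(c_t)\in\xi_{t-1}.X\qquad\mbox{and}\qquad o(c_t)=\xi_t.{\ast}.r_t^R\qquad\mbox{for all }t\ge1.$$
If $z\in H_1\cap H_2$, then Lemma \ref{block} and an induction on $t$ give $\xi_t=e(c_t)\in X^t$, $c_t=c(\xi_t)$ and $r_t=r(\xi_t)$. Conversely, every $\hat h(x)$ is in $H_1\cap H_2$. So $H_1\cap H_2=\hat h(X^\om)$. Put
$$L'=\{z\in H_1\mid r_1r_2\ldots\in L(\Aut)\}.$$
By Lemma \ref{red} we have $L'\cap H_2=\hat h(A)$. Therefore
$$\hat A=\big[\,F^-\cup(F-H_1)\cup L'\,\big]\cup(F-H_2).$$

The three sets between brackets are pairwise disjoint. The first one is $\om$-regular. The second one is accepted by a deterministic BPDA, which checks membership in $F$, applies {\sc Sym} to the blocks $c_t$ until it fails, and enters final states only after a failure. The third one is accepted by the BPDA which behaves as $\Aut$ on the rounds $r_t$ and applies {\sc Sym} to each $c_t$. As {\sc Sym} is deterministic and preserves the label, this BPDA is non ambiguous by Proposition \ref{nonamb}. So the union between brackets is non ambiguous.

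It remains to accept $F-H_2$ deterministically. Before reading $c_t$ the stack contains $\xi_{t-1}$. The automaton checks that the first letter of $e(c_t)^R$ is in $X$, skips it, and goes on with {\sc Link}. This leaves $o(c_t)$ in the stack. The automaton then pops one letter for each letter of $r_t$, checks that they agree, and finally pops a letter $\ast$. This leaves $\xi_t$ in the stack. As before, it checks membership in $F$ with its finite control, and enters final states only after a test has failed. \ep

\begin{The}\label{two}
Every $\hyp$-set is Wadge equivalent to an $\om$-CFL of ambiguity at most $2$. Hence, for $2\le k\le\aleph_0$, the Wadge degrees of $\om$-CFL of ambiguity at most $k$ are exactly the Wadge degrees of $\hyp$-sets.
\end{The}

\proo Let $A$ be a $\hyp$-set. If $d_W(A)$ is finite, we use Theorem \ref{wadge}(c).

Suppose next that $A$ is non self dual and that $d_W(A)$ is infinite. By Lemma \ref{hat}, $\hat A$ has ambiguity at most $2$, and $\hat h$ reduces $A$ to $\hat A$. Let $C$ be a conciliating set with $A\equiv_WC^d$, and let $\varphi$ reduce $A$ to $C^d$. We reduce $\hat A$ to $(\emptyset+C)^d$ as follows. As long as the input read so far is a prefix of some $\hat h(x)$, write the letters of $\varphi(x)$ as they become determined, and write $d$ while waiting. If the input leaves the closed set $\hat h(X^\om)$, write the letter $+$ followed by $d^\om$. In the first case the output belongs to $(\emptyset+C)^d$ iff $x\in A$, and in the second case it always does. By Theorem \ref{wadge}(b) we get $\hat A\le_WA$. So $\hat A\equiv_WA$.

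Finally, if $A$ is self dual, then $A\equiv_WB\oplus B^-$ for some non self dual $\hyp$-set $B$, by Lemma \ref{selfdual}. Take languages $L\equiv_WB$ and $L'\equiv_WB^-$ of ambiguity at most $2$. We may assume that they have the same alphabet, by treating each new letter as a copy of an old one. Then $L\oplus L'$ has ambiguity at most $2$ and is Wadge equivalent to $A$.

The second assertion follows from the first one and from Theorem \ref{upper}. \ep

\section{Concluding remarks}

Non ambiguous pushdown automata have the same Borel ranks as non ambiguous Turing machines, and a Wadge hierarchy of the same length. So neither invariant distinguishes between the degrees of ambiguity from $1$ to $\aleph_0$, and from $2$ to $\aleph_0$ even the sets of Wadge degrees coincide. Ambiguity matters again beyond $\aleph_0$, since there are Borel $\om$-CFL of non recursive rank \cite{Fin06}.

Two questions are left open. We have not shown that each individual $\hyp$ Wadge degree contains a non ambiguous $\om$-CFL, so we do not know whether the number $2$ in Theorem \ref{two} is optimal. Also, a passive run tests a block on top of its label, which cannot be done in this way with a single counter. It would be interesting to determine the Borel ranks of non ambiguous one counter B\"uchi automata.

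\end{document}
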